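# A short proof of well-posedness for the singular Hamilton–Jacobi–Bellman equation of Bertucci, Lasry and Lions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertucci, Lasry and Lions proved existence and uniqueness for $\partial_t\phi-\Delta\phi+\frac12\langle A\nabla\phi,\nabla\phi\rangle=0$ on a Hilbert space, with the full Laplacian, an unbounded operator $A$ and convex initial data. We give an elementary, self-contained proof under the same hypotheses and in the same uniqueness class. The solution is the increasing limit of explicit products of Gaussian convolutions and Hopf–Lax operators. Uniqueness follows by truncating one solution with a soft minimum and using it as a test function for the other.

## 1. The theorem

Let $H$ be a real Hilbert space with orthonormal basis $(e_i)_{i\ge0}$. Let $Ae_i=\lambda_ie_i$, where $0<\lambda_0\le\lambda_1\le\cdots$ and

$$\sum_i\lambda_i^{-1}\log(1+\lambda_i)<\infty. \tag{1}$$

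The problem studied in [1] is

$$\partial_t\phi-\Delta\phi+\tfrac12\langle A\nabla\phi,\nabla\phi\rangle=0\quad\text{in }(0,\infty)\times H,\qquad \phi(0,\cdot)=\phi_0 .$$

Put $B=A^{-1/2}$. Let $P_d$ be the orthogonal projection onto $H_d=\operatorname{span}(e_0,\dots,e_d)$, with $P_{-1}=0$. Set $\varepsilon_d=\sum_{i>d}\lambda_i^{-1}$ and $\sigma=\varepsilon_{-1}<\infty$. After the substitution $\phi(t,x)=v(t,Bx)$, the equation on $H_d$ becomes $F_d[v]=0$, where

$$F_d[\varphi]=\partial_t\varphi+\tfrac12|\nabla\varphi|^2-L_d\varphi,\qquad L_d=\sum_{i\le d}\lambda_i^{-1}\partial_{ii}.$$

The Hopf–Lax solution of the problem without the Laplacian is $\psi(t,x)=u(t,Bx)$, where

$$u(t,y)=\inf_{z\in H}\Big\{\phi_0(z)+\frac{|y-Bz|^2}{2t}\Big\}.$$

**Definition** ([1]). A continuous function $\phi:[0,\infty)\times H\to\mathbb R$ is a *solution* if the following conditions hold. In (S3) and (S4), $d\ge1$ and $\delta>0$ are arbitrary, and $\varphi$ is any function that is $C^2$ near a point $(t,x)\in(0,\infty)\times H_d$.

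* **(S1)** $\psi\le\phi\le\psi+\omega(t)$ for $t>0$, with some continuous $\omega$ such that $\omega(0)=0$.
* **(S2)** $\phi(t,x)=v(t,Bx)$ for $t>0$, where $v:(0,\infty)\times H\to\mathbb R$ is Lipschitz on compact sets.
* **(S3)** If $v-\varphi$ has a local maximum on $(0,\infty)\times H_d$ at $(t,x)$, then $F_d[\varphi](t,x)\le\varepsilon_d/t$.
* **(S4)** Let $v^{d,\delta}(t,x)=\inf_{x'\perp H_d}\{v(t,x+x')+\delta|x'|^2\}$. If $v^{d,\delta}-\varphi$ has a local minimum at $(t,x)$, then this infimum is attained at a point $x'_*$, and $F_d[\varphi](t,x)\ge-2\delta^2|x'_*|^2$.

**Theorem** ([1, Theorems 3–5]). *Assume (1). Let $\phi_0:H\to\mathbb R$ be convex, tend to $+\infty$ as $|x|\to\infty$, and be a uniform limit of convex functions with Lipschitz gradients. Then there is exactly one solution $\phi$, and $\phi(0,\cdot)=\phi_0$.*

Numbering refers to the arXiv version of [1]. Its Propositions 4.4 and 4.5, which are our (S4) and (S3), omit the factor $\frac12$ in $F_d$ and the factor $2$ in (S4). These are misprints, and Section 5 shows that both factors are necessary. Our uniqueness proof allows any constant in place of $2$ and any positive sequence $\varepsilon_d\to0$, and it uses only large $d$.

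### Previous work and what is new

Convex Bellman equations in Hilbert space with trace-class noise go back to Barbu and Da Prato [2]. Here the substitution makes the noise trace class, but it turns the initial datum into a function that is infinite on a dense set.

The only earlier proof of the theorem that I know is that of [1]. It solves finite-dimensional parabolic problems with unbounded data. It bounds their Hessians by differentiating the equation twice, and then bounds their first derivatives. It extracts a convergent subsequence, extends the limit from $B(H)$ to $H$, passes to the limit in the viscosity inequalities, and takes a second limit for nonsmooth data. Uniqueness relies on comparison theorems for unbounded viscosity solutions.

What is new here is the proof, together with the monotone product formula (6) for the solution. It rests on two observations.

1. The inequality $\mathbb E\inf\le\inf\mathbb E$ makes a splitting scheme increase under refinement. The scheme runs directly on $H$, starting from the singular datum. No Galerkin problem, differentiated equation, extraction or extension is needed to construct the solution.
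2. A soft minimum of a subsolution and a constant is a subsolution, with a softness parameter independent of the dimension. This reduces uniqueness to a bounded set.

We quote no existence, regularity or comparison theorem for nonlinear equations. Beyond calculus and Gaussian integrals, we use two basic facts. Closed bounded convex subsets of $H$ are weakly compact. A convex function bounded on a ball is Lipschitz on smaller concentric balls, with a constant depending only on the bound and the radii.

Several ingredients have precedents. Product formulas for Hamilton–Jacobi equations appear in Barbu [3]. Huang, Liang and Zariphopoulou [4] study heat/Hopf–Lax splitting for bounded Lipschitz data on $\mathbb R^n$. Monotone refinement is the idea of Nisio's semigroup construction (see [5]), and the consistency argument follows Barles and Souganidis [6]. Mollifying subsolutions of convex equations is a device used by Krylov (see [7]). The iteration in Lemma 4 is that of Borwein and Preiss [8].

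Since $\phi_0$ is continuous, convex and coercive, it is bounded below. **We assume from now on that $\phi_0\ge0$.**

## 2. Two operators

Let $\xi$ be the centred Gaussian vector in $H$ with independent coordinates of variances $2/\lambda_i$, so that $\mathbb E|\xi|^2=2\sigma$. For $h>0$ define

$$Q_hf(y)=\inf_{p\in H}\Big\{f(y-hp)+\frac h2|p|^2\Big\},\qquad G_hf(y)=\mathbb Ef(y+\sqrt h\,\xi),\qquad S_h=G_hQ_h .$$

Define $G_h^d$ like $G_h$, with $P_d\xi$ in place of $\xi$. In particular, $G_h^{d}$ is the identity when $d=-1$. All these operators preserve order and commute with adding constants.

Let $\mathcal K_0$ be the class of convex functions $f:H\to[0,\infty]$ with $f(0)<\infty$. Let $\mathcal K$ consist of those with $f\le C(1+|\cdot|^2)$ for some $C$; these are continuous. Then $G_h\mathcal K\subset\mathcal K$. Also $Q_h\mathcal K_0\subset\mathcal K$, because $Q_hf(y)\le f(0)+|y|^2/(2h)$.

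For a positive sequence $r=(r_i)$, call $f$ *$r$-semiconcave* if

$$f(y+z)+f(y-z)\le2f(y)+\sum_iz_i^2/r_i\qquad(y,z\in H).$$

We identify numbers with constant sequences, and regard every function as $0$-semiconcave.

**Lemma 1.** *Let $f\in\mathcal K_0$.*

*(a) If $h=h_1+\dots+h_k$, then $G_hQ_hf\le S_{h_k}\cdots S_{h_1}f$. If $f\in\mathcal K$, then also $S_{h_k}\cdots S_{h_1}f\le Q_hG_hf$.*

*(b) If $f$ is $r$-semiconcave, then $Q_hf$ and $S_hf$ are $(r+h)$-semiconcave.*

*(c) If $f\in\mathcal K$ is $r$-semiconcave with $r>0$, then for $d\ge-1$,*

$$G^d_hf\le G_hf\le G^d_hf+h\sum_{i>d}\frac1{\lambda_ir_i}.$$

*Proof.* (a) Adding independent Gaussians gives $G_aG_b=G_{a+b}$, and minimizing a quadratic gives $Q_aQ_b=Q_{a+b}$. Since $\mathbb E\inf\le\inf\mathbb E$, we have $G_aQ_b\le Q_bG_a$ on $\mathcal K$. Now move all the factors $G$ to the left, or all to the right.

(b) Split $z=z'+z''$ with $z_i'=r_iz_i/(r_i+h)$. For every $w\in H$,

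$$\begin{aligned}Q_hf(y+z)+Q_hf(y-z)&\le f(w+z')+f(w-z')+\frac{|y-w|^2+|z''|^2}{h}\\&\le2\Big(f(w)+\frac{|y-w|^2}{2h}\Big)+\sum_i\frac{z_i^2}{r_i+h}.\end{aligned}$$

Minimize over $w$. Averaging by $G_h$ preserves the resulting inequality.

(c) The vector $Z=\sqrt h(\xi-P_d\xi)$ is symmetric and independent of $Y=y+\sqrt hP_d\xi$. Hence $G_hf(y)=\frac12\mathbb E[f(Y+Z)+f(Y-Z)]$. Convexity gives the lower bound and semiconcavity gives the upper bound. ∎

**Lemma 2.** *If $f_1\le f_2\le\cdots$ are continuous, convex and coercive on $H$, then $\sup_n\inf f_n=\inf\sup_nf_n$.*

*Proof.* The inequality $\le$ is clear. If $c>\sup_n\inf f_n$, the sets $\{f_n\le c\}$ are nonempty, weakly compact and nested, so they have a common point. ∎

We also record a consequence of Taylor's formula. Let $\varphi$ be $C^2$ on a strip $[t-h_0,t]\times H_d$, with second derivatives of polynomial growth, and let $p\in H_d$. As $h\downarrow0$,

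$$\mathbb E\varphi(t-h,x-hp+\sqrt hP_d\xi)=\varphi-h\big(\partial_t\varphi+\langle p,\nabla\varphi\rangle-L_d\varphi\big)+o(h), \tag{2}$$

where the right side is evaluated at $(t,x)$. For $p=\nabla\varphi(t,x)$ this reads

$$\mathbb E\varphi(t-h,x-hp+\sqrt hP_d\xi)+\tfrac h2|p|^2=\varphi-hF_d[\varphi]+o(h). \tag{3}$$

Finally, $B(H)$ is dense in $H$. So for continuous $v$, condition (S1) is equivalent to

$$u\le v\le u+\omega(t), \tag{4}$$

which implies

$$0\le v(t,y)\le\phi_0(0)+\frac{|y|^2}{2t}+\omega(t). \tag{5}$$

## 3. Existence

Define $g\in\mathcal K_0$ by $g(Bx)=\phi_0(x)$, with $g=+\infty$ outside $B(H)$. Then $u(t)=Q_tg$. For $t>0$, cut $[0,t]$ at the multiples of $2^{-n}$ into consecutive intervals of lengths $h_1,\dots,h_k$, and set

$$v_n(t)=S_{h_k}\cdots S_{h_1}g,\qquad v=\sup_nv_n. \tag{6}$$

By Lemma 1, $u\le v_n\le v_{n+1}$, and each $v_n(t)$ is convex and $t$-semiconcave. Put $\phi(t,x)=v(t,Bx)$ and $\phi(0,\cdot)=\phi_0$.

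**Step 1: the bound (4).** For $K>0$ let

$$\omega_K(t)=\sum_i\lambda_i^{-1}\log(1+K\lambda_it).$$

By (1), this function is finite, concave and continuous, and $\omega_K(0)=0$.

Given $\eta>0$, choose a convex $\tilde\phi_0$ with $K(\eta)$-Lipschitz gradient such that $\phi_0\le\tilde\phi_0\le\phi_0+\eta$. Write $K=K(\eta)$, and let $\tilde g$ and $\tilde u$ be the corresponding functions, with $\tilde u(0)=\tilde g$. The function $\tilde g$ is $(1/(K\lambda_i))_i$-semiconcave. Indeed, the required inequality follows from the Lipschitz bound if $y,z\in B(H)$, and otherwise its right side is infinite. Lemma 1(b) and (c) now give, for $t\ge0$,

$$S_h\tilde u(t)=G_h\tilde u(t+h)\le\tilde u(t+h)+\sum_i\frac{hK}{1+K\lambda_i(t+h)}\le\tilde u(t+h)+\omega_K(t+h)-\omega_K(t).$$

Iterating from $g\le\tilde g$, we get $v_n\le\tilde u+\omega_K\le u+\eta+\omega_K$. Thus (4) holds with

$$\omega=\inf_{\eta>0}\big(\eta+\omega_{K(\eta)}\big).$$

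This function is concave and $\omega(0+)=\omega(0)=0$, so it is continuous. In particular, $v(t)$ belongs to $\mathcal K$ and is $t$-semiconcave.

**Step 2: a one-step inequality.** Let $s>0$ be a dyadic rational and let $h>0$. For large $n$, Lemma 1(a) gives

$$G_hQ_hv_n(s)\le v_n(s+h)\le Q_hG_hv(s).$$

By Lemma 2, $Q_hv_n(s)\uparrow Q_hv(s)$. Monotone convergence and Lemma 1(c) yield

$$G^d_hQ_hv(s)\ \le\ v(s+h)\ \le\ Q_hG^d_hv(s)+\frac{h\varepsilon_d}{s}\qquad(d\ge-1). \tag{7}$$

**Step 3: continuity and (S2).** Let $s$ range over a compact interval in $(0,\infty)$, and let $|y|\le\rho$. By (5), the convex functions $v(s)$ have a common Lipschitz constant $\ell$ on the ball of radius $\rho+1$. Convexity then gives $v(s,w)\ge v(s,y)-\ell|w-y|$ for all $w\in H$. For dyadic $s$, inequality (7) with $d=-1$ therefore implies

$$-h\ell^2/2\le v(s+h,y)-v(s,y)\le h\sigma/s .$$

To compare two arbitrary times $t<t'$, compare both with a dyadic $s<t$ and let $s\uparrow t$. It follows that $v$ is Lipschitz on every set $[a,b]\times\{|y|\le\rho\}$ with $a>0$.

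For $0\le t\le1/n$ we have

$$u(1/n,Bx)\le\phi(t,x)\le\phi_0(x)+\omega(t).$$

The left side is continuous in $x$. It increases to $\phi_0(x)$, by Lemma 2 applied to $f_n(z)=\phi_0(z)+\frac n2|B(x-z)|^2$. Hence $\phi$ is also continuous at every point $(0,x)$.

In the next two steps we add a constant to $\varphi$ so that the extremum at $(t,x)$ is $0$. We fix a smooth cutoff $0\le\chi\le1$, equal to $1$ near $(t,x)$ and supported in a sufficiently small neighbourhood of it. We let $h\downarrow0$ through values for which $s=t-h$ is dyadic.

**Step 4: (S3).** Replace $\varphi$ by $\chi\varphi+(1-\chi)C(1+|\cdot|^2)$. By (5), for large $C$ we then have $\varphi\ge v$ on $[t/2,t]\times H_d$, and the second derivatives of $\varphi$ are bounded. Take $p=\nabla\varphi(t,x)$ in the infimum on the right of (7). By (3),

$$\varphi(t,x)=v(t,x)\le\varphi(t,x)-hF_d[\varphi](t,x)+h\varepsilon_d/s+o(h).$$

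This gives (S3).

**Step 5: (S4).** The function $x'\mapsto v(t,x+x')+\delta|x'|^2$ is continuous, coercive and strictly convex, so it has a unique minimizer $x'_*$. Replace $\varphi$ by $\chi\varphi$. Since $v^{d,\delta}\ge0$, we now have $\varphi\le v^{d,\delta}$ everywhere. Thus

$$\Phi(\tau,y):=\varphi(\tau,P_dy)-\delta|y-P_dy|^2\le v(\tau,y),$$

with equality at $(t,y_*)$, where $y_*=x+x'_*$. The spatial Hessian of $\Phi$ is bounded by a constant $C$. Hence, for $Ch<1$,

$$Q_hv(s)\ge\inf_p\Big\{\Phi(s)-h\langle\nabla\Phi(s),p\rangle+\frac h2(1-Ch)|p|^2\Big\}=\Phi(s)-\frac{h|\nabla\Phi(s)|^2}{2(1-Ch)} .$$

Apply $G^d_h$ and evaluate at $y_*$. The left inequality in (7), together with (2) for $p=0$, gives

$$\Phi(t,y_*)\ge\Phi(t,y_*)-h(\partial_t\varphi-L_d\varphi)-\frac h2\big(|\nabla\varphi|^2+4\delta^2|x'_*|^2\big)+o(h),$$

with the derivatives evaluated at $(t,x)$. This gives (S4), and existence is proved. ∎

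## 4. Uniqueness

In the next two lemmas, $v$ is associated by (S2) with an arbitrary solution, which need not be convex. It satisfies (4) and (5). It is also Lipschitz near each point. Otherwise two sequences converging to that point would have unbounded difference quotients, contradicting (S2).

**Lemma 3.** *Fix $s>0$ and $m\ge1$, and put $c=2\varepsilon_m/s$. On $[s,\infty)\times H_m$, the function $v$ is a locally uniform limit of smooth functions $a$ with $F_m[a]\le c$.*

*Proof.* Fix $t\ge s/2$, $p\in H_m$ and $b,\eta>0$. Put $f=v(t,\cdot)+\eta|\cdot|^4$. For $0\le h<b$ and $x\in H_m$, define

$$\varphi(t+h,x)=\mathbb Ef(x-hp+\sqrt hP_m\xi)+h\big(\tfrac12|p|^2+c\big)+\frac\eta{b-h}.$$

This function is continuous. For $h>0$ its first term is smooth and solves the heat equation $\partial_t+\langle p,\nabla\rangle-L_m=0$. Hence

$$F_m[\varphi]=\tfrac12|\nabla\varphi-p|^2+c+\eta(b-h)^{-2}>c .$$

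By Jensen's inequality, $\varphi\ge\eta|x-hp|^4+\eta/(b-h)$. So by (5), $v-\varphi$ attains its maximum on $[t,t+b)\times H_m$. By (S3) it does so at $h=0$, where it is negative. Letting $\eta\downarrow0$, we obtain for all $h>0$

$$v(t+h,x)\le\mathbb Ev(t,x-hp+\sqrt hP_m\xi)+h\big(\tfrac12|p|^2+c\big).$$

Let $a$ be a mollification of $v$ in $(t,x)\in(0,\infty)\times H_m$, with radius less than $s/4$. Averaging shows that $a$ satisfies the same inequality for $t\ge3s/4$ and every $p\in H_m$. By (5), its derivatives grow at most quadratically in $x$. Now (3) gives $F_m[a]\le c$ for $t\ge s$. ∎

**Lemma 4.** *Let $0<s<T$ and $\rho>0$. Let $w$ be smooth and bounded above on $[s,T]\times H_m$, with $F_m[w]\le0$. Extend it by $w(t,y)=w(t,P_my)$. If $w\le v$ wherever $t=s$ or $|y|\ge\rho$, then $w\le v$ on $[s,T)\times H$.*

*Proof.* Suppose not. For some $\eta>0$, the function $J_1=v-w+\eta/(T-t)$ has a finite negative infimum on $[s,T)\times H$. Let $0<\alpha<\min(1,-\inf J_1)$. The set $N=\{J_1\le\inf J_1+\alpha\}$ is closed in $\mathbb R\times H$ and lies in $(s,T)\times\{|y|<\rho\}$.

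We perturb $J_1$ to produce a point at which (S4) applies. Given $J_k$, use continuity to choose a point

$$z_k\in N_k:=\{J_k<\inf J_k+\alpha8^{-k}\}$$

whose space component lies in $\bigcup_dH_d$. Put $J_{k+1}=J_k+\alpha2^{-k}|\cdot-z_k|^2$, using the Hilbert norm of $\mathbb R\times H$. Then $\inf J_{k+1}\le J_k(z_k)<\inf J_k+\alpha8^{-k}$. Summing these inequalities shows that $N_k\subset N$. Moreover, for $z\in N_{k+1}$,

$$\inf J_k+\alpha2^{-k}|z-z_k|^2\le J_{k+1}(z)<\inf J_k+2\alpha8^{-k},$$

so $|z-z_k|\le2^{1-k}$. Hence $(z_k)$ converges, and the sets $N_k$ shrink to its limit $z_\infty\in N$.

Choose a ball in $(s,T)\times H$, centred at $z_\infty$, on which $J_1$ is Lipschitz. Fix $k$ so that $N_{k+1}$ lies in the concentric ball of half the radius. Fix $d\ge m$ with $z_1,\dots,z_k\in\mathbb R\times H_d$. For $x\in H_d$ and $x'\perp H_d$,

$$J_{k+1}(t,x+x')=v(t,x+x')+\delta|x'|^2-\varphi(t,x),$$

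where $\delta=\alpha(1-2^{-k})$ and

$$\varphi=w-\frac\eta{T-t}-q,\qquad q(t,x)=\alpha\sum_{j=1}^k2^{-j}|(t,x)-z_j|^2 .$$

Take a minimizing sequence $(t_n,x_n+x_n')$ for $J_{k+1}$. It eventually lies in $N_{k+1}$, so we may assume that $(t_n,x_n)\to(t,x)$. By the Lipschitz bound, $(t,x+x_n')$ is also a minimizing sequence. Therefore $v^{d,\delta}-\varphi$ has a minimum at $(t,x)$, and $s<t<T$.

Let $x'_*$ be given by (S4). The point $(t,x+x'_*)$ minimizes $J_{k+1}$, so it lies in $N$, and $|x|,|x_*'|<\rho$. At $(t,x)$ we have $|\partial_tq|\le2\alpha T$, $|\nabla q|\le4\alpha\rho$ and $L_dq\le2\alpha\sigma$. Also, $\nabla w$ is bounded on the compact set $[s,T]\times\{x\in H_m:|x|\le\rho\}$. Thus (S4) and $F_m[w]\le0$ give

$$-2\alpha^2\rho^2\le F_d[\varphi](t,x)\le-\eta/T^2+C\alpha,$$

with $C$ independent of $\alpha$, $k$ and $d$. This is false for small $\alpha$. ∎

**Proof of uniqueness.** Let $v_1$ and $v_2$ correspond to two solutions, with $v_1\le u+\omega$. By symmetry and continuity at $t=0$, it suffices to prove that $v_1\le v_2$.

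Fix $0<s<T$ and $M>0$. Choose $R$ such that $\phi_0(z)\ge M$ for $|z|>R$, and put $\rho=R/\sqrt{\lambda_0}+\sqrt{2MT}$. We claim that

$$u(t,y)\ge M\qquad\text{if }t\le T\text{ and }|y|\ge\rho, \tag{8}$$

$$\min\{M,u(s,P_my)\}\le u(s,y)+\frac{R^2}{2s\lambda_{m+1}}\qquad\text{for all }y\in H. \tag{9}$$

Indeed, in the infimum defining $u$, every term with $|z|>R$ is at least $M$. If $|z|\le R$, then $|Bz|\le R/\sqrt{\lambda_0}$, which gives (8). For such $z$ we also have $|P_my-Bz|^2\le|y-Bz|^2+R^2/\lambda_{m+1}$, which gives (9).

Put $\kappa=\lambda_0/2$. The Cole–Hopf transform suggests the soft minimum

$$\Theta(r)=-\kappa^{-1}\log\big(e^{-\kappa r}+e^{-\kappa M}\big)\le\min(r,M).$$

It satisfies $0<\Theta'<1$ and $\Theta''=-\kappa\Theta'(1-\Theta')$. Since $\lambda_0|Bp|^2\le|p|^2$, every smooth $a$ satisfies

$$F_m[\Theta(a)]=\Theta'F_m[a]-\tfrac12\Theta'(1-\Theta')\big(|\nabla a|^2-\lambda_0|B\nabla a|^2\big)\le\Theta'F_m[a]. \tag{10}$$

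By Lemma 3, choose a smooth $a_m$ with $F_m[a_m]\le2\varepsilon_m/s$ and with $|a_m-v_1|\le1/m$ on $[s,T]\times\{x\in H_m:|x|\le\rho\}$. Define

$$w_m(t,y)=\Theta\big(a_m(t,P_my)\big)-\frac{2\varepsilon_mt}{s}-\frac1m-\frac{R^2}{2s\lambda_{m+1}}-\omega(s).$$

This function satisfies the hypotheses of Lemma 4 for $v_2$:

* $w_m\le M$, and $F_m[w_m]\le0$ by (10).
* If $|y|\ge\rho$, then $w_m\le M\le u\le v_2$ by (8).
* If $t=s$ and $|y|\le\rho$, then $a_m(s,P_my)\le u(s,P_my)+\omega(s)+1/m$. So $w_m\le u\le v_2$ by (9).

Hence $w_m\le v_2$ on $[s,T)\times H$. Letting $m\to\infty$ when $|y|\le\rho$, and using (8) otherwise, we obtain

$$\Theta(v_1)\le v_2+\omega(s)\qquad\text{on }[s,T)\times H .$$

Now let $s\downarrow0$ and then $M\to\infty$. Since $T$ is arbitrary, $v_1\le v_2$. This completes the proof of the theorem. ∎

## 5. The constants in (S3) and (S4)

This section is not used in the proof. It justifies the two corrections made in Section 1. For $\phi_0(x)=\frac12|x-z|^2$, the products (6) can be computed exactly, and their constant terms are Riemann sums for $\omega_1$. One finds

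$$u(t,y)=\sum_i\frac{(y_i-(Bz)_i)^2}{2(t+1/\lambda_i)},\qquad v=u+\omega_1(t).$$

*The factor $\frac12$.* Take $z=0$. Suppose some continuous $\tilde v$ satisfied (4), and also (S3) with $|\nabla\varphi|^2$ in place of $\frac12|\nabla\varphi|^2$. By (4), $k^{-2}\tilde v(t,kx)\to u(t,x)$ locally uniformly as $k\to\infty$. Passing to the limit at maximum points gives $\partial_tu+|\nabla u|^2\le0$ on $H_d$. This is false for $x\ne0$, because $\partial_tu=-\frac12|\nabla u|^2$.

*The factor $2$.* Take $Bz=\mu e_{d+1}$. Then $v^{d,\delta}$ is smooth, and direct computation gives

$$F_d[v^{d,\delta}]=\sum_{i>d}\frac1{1+\lambda_it}-2\delta^2|x'_*|^2,\qquad x'_*=\frac{\mu\,e_{d+1}}{1+2\delta(t+1/\lambda_{d+1})}.$$

Letting $\mu\to\infty$ shows that (S4) fails with any constant smaller than $2$.
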